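\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ug}{U_q(\widehat{\mathfrak g})}
\newcommand{\Ub}{U_q(\widehat{\mathfrak b})}
\newcommand{\Um}{U_q^\mu(\widehat{\mathfrak g})}
\newcommand{\Ls}{L^{\mathrm{sh}}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\p}{\mathbf p}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Extended Baxter relations from extremal vectors]{Extended Baxter relations and $QQ$-systems from extremal vectors of Kirillov--Reshetikhin modules}
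\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Hernandez conjectured $q$-character formulas for a family of simple modules, labeled by Weyl group elements, over the Borel subalgebra of a quantum affine algebra and over the shifted quantum affine algebras. They proved them in rank two. We give a short proof for all simple Lie algebras, without case analysis, by finding these $q$-characters next to an extremal vector of a large Kirillov--Reshetikhin module. The extended $TQ$-relations and the extended $QQ$-system follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\g$ with Weyl group $W$. Each rational $\ell$-weight $\psi$ gives rise to two simple modules: a module $L(\psi)$ in the category $\OO$ of the Borel subalgebra $\Ub\subset\Ug$ \cite{HJ}, and a module $\Ls(\psi)$ over a shifted quantum affine algebra \cite{FT,H}. This paper computes their $q$-characters for the $\ell$-weights that enter the extended $QQ$-system.

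\medskip

(1) The generalized Baxter $TQ$-relations \cite{FH1} and the $QQ$-system \cite{FH2} are identities in the Grothendieck ring $K_0(\OO)$. In \cite{FH4}, Frenkel and Hernandez proposed a version of both for each $w\in W$. Using their Weyl group action on $q$-characters \cite{FH3}, they attached to the weight $\gamma=w\omega_i$ an $\ell$-weight $\Psi_{\gamma,a}$, a series $Q_{\gamma,a}$ and a constant series $\chi_\gamma$. They conjectured that
\begin{align}
\chi_q(\Ls(\Psi_{\gamma,a}))&=\Psi_{\gamma,a}\,Q_{\gamma,a}\,\chi_\gamma,\label{sh}\\
\chi_q(L(\Psi_{\gamma,a}))&=\Psi_{\gamma,a}\,Q_{\gamma,a}\,\chi(L(\Psi_{\gamma,a}))\label{bo}
\end{align}
(\cite[Conjectures 6.8 and 4.8]{FH4}). These formulas imply the extended relations. The main theorem of that paper, \cite[Theorem 7.1]{FH4}, establishes them in rank two, by explicit computations for each type and each $\gamma$.

\medskip

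(2) For simply-laced $\g$, formula \eqref{sh} was proved by Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW}. Their approach goes through truncated shifted Yangians, parity KLRW algebras and an action of the Langlands dual group on a Grothendieck ring. An equivalence of categories then carries the result to quantum affine algebras. One passes from \eqref{sh} to \eqref{bo} by a general factorization theorem of Negu\c t and Hernandez--Negu\c t \cite{N1,HN}, proved with shuffle algebras. The cluster algebras in which these series appear are studied in \cite{GHL1,GHL2}.

\medskip

(3) We prove \eqref{sh} and \eqref{bo} for every $\g$ (Theorem \ref{main}). We know of no earlier proof for non-simply laced $\g$ of rank greater than two.

The idea is as follows. Let $V_k$ be a Kirillov--Reshetikhin module of lowest weight $-k\omega_i$, and let $v_k$ be its extremal vector of weight $-k\gamma$. The $q$-character of $V_k$ is $W$-invariant. As a result, around $v_k$ it is a product of the right hand side of \eqref{sh} and a second series, whose spectral parameters move away as $k$ grows. A twist by a polynomial removes the raising operators at these distant parameters, and $v_k$ becomes a highest weight vector for a shifted algebra. Finally, operators at distant parameters can be moved past one another, which shows that the first factor is the $q$-character of a simple module.

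Besides the Drinfeld relations, the proof of \eqref{sh} needs only the standard facts listed in Section \ref{back}. We also give a direct proof of the part of the factorization theorem that is needed for \eqref{bo}. No result of \cite{FH4} is assumed.

\medskip

(4) Several ingredients come from earlier work. Modules in category $\OO$ were obtained as limits of Kirillov--Reshetikhin modules in \cite{HJ}. Wang \cite{W} studied limits of $q$-characters normalized at an extremal weight, and suggested that they are related to shifted algebras. That paper is the closest to ours in method; see also \cite{N2} on extremal monomials and \cite{N3} on reflection functors. The decomposition of Drinfeld currents by spectral parameter is due to Mukhin and Young \cite{MY,Y}. The bound in Lemma \ref{bottom} is argued as in \cite{HZ1}. Section \ref{borel} follows \cite{FJMM} in using the polynomiality of currents on modules with polynomial highest $\ell$-weight.

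\medskip

Section \ref{back} fixes the notation. Section \ref{weyl} defines the terms of \eqref{sh} and \eqref{bo}, states the theorem and derives the extended relations. Section \ref{local} contains two general lemmas. Formula \eqref{sh} is proved in Section \ref{shifted} and formula \eqref{bo} in Section \ref{borel}.

\section{Background on quantum affine algebras}\label{back}

Our conventions are those of \cite{FH4}. The number $q\in\C^\times$ is not a root of unity.

\subsection{Roots and Weyl group}
Let $(C_{j,l})_{j,l\in I}$ be the Cartan matrix, $B_{j,l}=d_jC_{j,l}=(\alpha_j,\alpha_l)$ its minimal symmetrization, and $q_j=q^{d_j}$. We write $P$ for the weight lattice, $\Delta_\pm$ for the sets of positive and negative roots, $Q^+$ for the monoid generated by $\Delta_+$, and $\hgt$ for the height. Let $\Gamma_w\subset Q^+$ be the monoid generated by $\Delta_w=\Delta_+\cap w\Delta_-$. If $l(s_jw)>l(w)$, then
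\begin{equation}\label{inv}
\Delta_{s_jw}=\{\alpha_j\}\sqcup s_j\Delta_w .
\end{equation}

\subsection{The algebras}
The algebra $\Ug$ has Drinfeld generators $x^\pm_{j,r}$, $h_{j,s}$, $k_j^{\pm1}$, with
$$\phi_j^\pm(z)=\sum_r\phi^\pm_{j,r}z^r=k_j^{\pm1}\exp\Big(\pm(q_j-q_j^{-1})\sum_{s>0}h_{j,\pm s}z^{\pm s}\Big).$$
Among its relations are
\begin{gather}
k_lx^\pm_{j,r}k_l^{-1}=q^{\pm B_{l,j}}x^\pm_{j,r},\qquad
[h_{l,s},x^\pm_{j,r}]=\pm\tfrac1s[sC_{l,j}]_{q_l}\,x^\pm_{j,r+s},\label{R1}\\
x^\pm_{j,r+1}x^\pm_{l,s}-q^{\pm B_{j,l}}x^\pm_{j,r}x^\pm_{l,s+1}
=q^{\pm B_{j,l}}x^\pm_{l,s}x^\pm_{j,r+1}-x^\pm_{l,s+1}x^\pm_{j,r},\label{R2}\\
[x^+_{j,r},x^-_{l,s}]=\delta_{j,l}\,\frac{\phi^+_{j,r+s}-\phi^-_{j,r+s}}{q_j-q_j^{-1}}.\label{R3}
\end{gather}
For a coweight $\mu$, the shifted algebra $\Um$ has the same presentation, except that the factor $k_j^{-1}$ in $\phi_j^-(z)$ is replaced by $z^{\langle\alpha_j,\mu\rangle}$ times a new invertible generator \cite{FT}. Let $U^\pm$ and $U^0$ be the subalgebras generated by the $x^\pm_{j,r}$ and by the remaining generators, respectively. The whole algebra equals $U^-U^+U^0$. The Borel subalgebra $\Ub$ contains $x^+_{j,r}$ and $\phi^+_{j,r}$ for $r\ge0$, and $x^-_{j,r}$ for $r>0$. All our modules are direct sums of finite-dimensional weight spaces.

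\subsection{$\ell$-weights and $q$-characters}
An $\ell$-weight is an $I$-tuple of rational functions of the form
$$\psi=[\lambda]\prod_{j,b}\Psi_{j,b}^{n_{j,b}},\qquad
[\lambda]_l=q^{(\lambda,\alpha_l)},\qquad(\Psi_{j,b})_l=(1-bz)^{\delta_{j,l}},$$
where $\lambda\in P$ and $b\in\C^\times$. Its weight is $\wt\psi=\lambda$ and its degree is $\deg\psi=\sum n_{j,b}\omega_j^\vee$. It is \emph{polynomial} if all $n_{j,b}\ge0$. For $c\in\C^\times$, the shift $\tau_c$ sends $\Psi_{j,b}$ to $\Psi_{j,bc}$ and fixes $[\lambda]$. It is induced by an automorphism of each of our algebras. Put
$$Y_{j,b}=[\omega_j]\frac{\Psi_{j,bq_j^{-1}}}{\Psi_{j,bq_j}},\qquad
A_{j,b}=[\alpha_j]\prod_l\frac{\Psi_{l,bq^{-B_{j,l}}}}{\Psi_{l,bq^{B_{j,l}}}},\qquad \Y=\Z[Y_{j,b}^{\pm1}].$$
The $A_{j,b}$ are monomials in $\Y$. They are multiplicatively independent, even modulo the constants $[\lambda]$ \cite{FR}. Let $\A$ be the group they generate.

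Let $\E_\ell$ be the ring of formal $\Z$-linear combinations of $\ell$-weights that have finitely many terms of each weight, and whose weights lie in finitely many sets $\lambda-Q^+$. Let $\E\subset\E_\ell$ be the subring of series in the $[\lambda]$. Define $\varpi:\E_\ell\to\E$ by $\varpi(\psi)=[\wt\psi]$.

For a module $V$, let $V_\psi$ be the generalized eigenspace of the $\phi_j^+(z)$ with eigenvalues $\psi_j(z)$. Then $\chi_q(V)=\sum\dim V_\psi\cdot\psi$ and $\chi(V)=\varpi(\chi_q(V))$. The map $\chi_q$ is an injective ring homomorphism on the Grothendieck rings of the Borel and shifted categories $\OO$ \cite{HJ,H}.

The simple module $\Ls(\psi)$ over $U_q^{\deg\psi}(\widehat\g)$ is generated by a vector which is killed by the $x^+_{j,r}$ and on which $\phi_j^\pm(z)$ act by the expansions of $\psi_j(z)$ at $0$ and $\infty$. Its weight spaces are finite-dimensional \cite{H}. If $\psi$ is a product of $Y_{j,b}$'s, it is the finite-dimensional simple $\Ug$-module of highest $\ell$-weight $\psi$.

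\subsection{Finite-dimensional representations}
We use the following facts about a finite-dimensional $\Ug$-module $V$ of type 1.

\smallskip
(F1) For every $j$, $\chi_q(V)$ is a polynomial in the $Y_{l,b}^{\pm1}$ $(l\ne j)$ and the $Y_{j,b}(1+A^{-1}_{j,bq_j})$ \cite{FR,FM}.

\smallskip
(F2) For $w\in W$, there are an automorphism $T_w$ of $\Ug$, independent of $V$, and a linear bijection $T_w$ of $V$, such that $T_w(xu)=T_w(x)T_w(u)$ and $T_w(V_\lambda)=V_{w\lambda}$ \cite[Chapters 5 and 37]{L}.

\smallskip
(F3) The assignment $x^\pm_{j,r}\mapsto x^\mp_{j,-r}$, $\phi_j^\pm(z)\mapsto\phi_j^\mp(z^{-1})$ defines an automorphism of $\Ug$. Pulling back along it replaces $Y_{j,b}$ by $Y^{-1}_{j,b^{-1}}$ in $\chi_q(V)$, and so replaces $A_{j,b}$ by $A^{-1}_{j,b^{-1}}$.

\smallskip
(F4) The assignment $x^\pm_{j,r}\mapsto x^\mp_{j,r}$, identical on $U^0$, defines an anti-automorphism of $\Ug$. It makes $V^*$ a module with the same $q$-character as $V$. In particular, $V^*\simeq V$ if $V$ is simple.

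\section{Weyl group action and the extended relations}\label{weyl}

We first write the action of \cite{FH3} in the form in which we use it. We then identify the right hand side of \eqref{sh} and state the theorem.

\subsection{The operators $\theta_w$}
Let $S_j$ be the endomorphism of the group of $\ell$-weights which sends $[\lambda]$ to $[s_j\lambda]$, fixes $\Psi_{l,b}$ for $l\ne j$, and satisfies
$$S_j(\Psi_{j,b})=\Psi^{-1}_{j,bq_j^{-2}}\prod_{l\ne j}\ \prod_{s=1}^{-C_{j,l}}\Psi_{l,\,bq_j^{C_{j,l}+2s-2}}.$$
The products telescope to give
\begin{equation}\label{SY}
S_j(Y_{j,b})=Y_{j,b}A^{-1}_{j,bq_j^{-1}}.
\end{equation}
Let $\Sigma_{j,b}=1+A_{j,b}^{-1}+A_{j,b}^{-1}A^{-1}_{j,bq_j^{-2}}+\cdots$, so that
\begin{equation}\label{Sigma}
\Sigma_{j,b}=1+A_{j,b}^{-1}\Sigma_{j,bq_j^{-2}}.
\end{equation}
Let $\theta_j$ be the multiplicative map defined like $S_j$, except that
$$\theta_j(\Psi_{j,b})=S_j(\Psi_{j,b})\,\Sigma_{j,bq_j^{-2}}$$
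(compare \cite{FH4,GHL1}). Then
\begin{equation}\label{thY}
\theta_j(Y_{j,b})=Y_{j,b}A^{-1}_{j,bq_j^{-1}}\frac{\Sigma_{j,bq_j^{-3}}}{\Sigma_{j,bq_j^{-1}}},\qquad\theta_j(Y_{l,b})=Y_{l,b}\quad(l\ne j).
\end{equation}

Let $\E^w\subset\E_\ell$ be the subring of series whose weights lie in finitely many sets $\lambda-\Gamma_w$. By \eqref{inv}, if $l(s_jw)>l(w)$, then applying $\theta_j$ term by term gives a ring homomorphism $\E^w\to\E^{s_jw}$. For a reduced decomposition $w=s_{j_1}\cdots s_{j_r}$, we may thus define
$$\theta_w=\theta_{j_1}\cdots\theta_{j_r}:\E^e\to\E^w,\qquad S_w=S_{j_1}\cdots S_{j_r}.$$
These maps commute with the shifts $\tau_c$. By induction on $r$, we have $S_w(\A)\subset\A$, $\wt S_w(\psi)=w(\wt\psi)$, and
\begin{equation}\label{lead}
\theta_w(\psi)=S_w(\psi)\big(1+\text{a series in $\A$ with weights in }-\Gamma_w\setminus\{0\}\big).
\end{equation}

In \cite{FH3}, $W$ acts by operators $\Theta_w$ on a direct sum $\bigoplus_{v\in W}\widetilde\Y^v$, which contains $\Y$ diagonally. Here $\widetilde\Y^v$ is the completion of $\Y$ in the directions $v^{-1}\Delta_-$. The operator $\Theta_{s_j}$ consists of continuous ring homomorphisms $\widetilde\Y^v\to\widetilde\Y^{vs_j}$, which are given by \eqref{thY} whenever $l(vs_j)<l(v)$. Let $E_e$ be the projection onto $\widetilde\Y^e$. The map $E_e\Theta_w$ is computed along the chain $\widetilde\Y^w\to\widetilde\Y^{ws_{j_r}}\to\cdots\to\widetilde\Y^e$, in which each step lowers the length. Therefore
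\begin{equation}\label{Theta}
E_e\Theta_w(y)=\theta_w(y),\qquad y\in\Y.
\end{equation}

The next lemma is the easy half of the description of the invariants in \cite{FH3}.

\begin{lem}\label{winv}
If $V$ is a finite-dimensional $\Ug$-module, then $\theta_w(\chi_q(V))=\chi_q(V)$.
\end{lem}

\begin{proof}
Put $\Sigma=\Sigma_{j,bq_j^{-1}}$. Formulas \eqref{Sigma} and \eqref{thY} give
$$\theta_j(Y_{j,b})=Y_{j,b}(1-\Sigma^{-1}),\qquad
\theta_j(Y_{j,b}A^{-1}_{j,bq_j})=Y_{j,b}(\Sigma^{-1}+A^{-1}_{j,bq_j}).$$
So $\theta_j$ fixes $Y_{j,b}(1+A^{-1}_{j,bq_j})$, and we conclude by (F1).
\end{proof}

\subsection{The $Q$-variables}
Let $\gamma=w\omega_i$. The objects in \eqref{sh} and \eqref{bo} are specified in \cite{FH4} as follows; our $Q_{\gamma,a}$ is denoted there by $E_e(Q_{\gamma,a})$.

The $\ell$-weight $\Psi_{\gamma,a}=\tau_a(\Psi_{\gamma,1})$ has weight $0$. The series $Q_{\gamma,a}=\tau_a(Q_{\gamma,1})$ is $1$ plus terms of lower weight, and $\varpi(Q_{\gamma,a})=1$. They satisfy
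\begin{equation}\label{defQ}
E_e\Theta_w(Y_{i,a})=[\gamma]\,\frac{\Psi_{\gamma,aq_i^{-1}}Q_{\gamma,aq_i^{-1}}}{\Psi_{\gamma,aq_i}Q_{\gamma,aq_i}}.
\end{equation}
The series $\chi_\gamma\in\E$ are given recursively by $\chi_{\omega_i}=1$ and
\begin{equation}\label{defchi}
(1-[-w\alpha_i])\,\chi_{ws_i\omega_i}\,\chi_{w\omega_i}=\prod_{j\ne i}\chi_{w\omega_j}^{-C_{i,j}}\qquad(w\alpha_i\in\Delta_+).
\end{equation}

\begin{lem}\label{Qvar}
These conditions have a unique solution. We have $\Psi_{\gamma,a}=S_w(\Psi_{i,a})$ and
$$\QQ_{\gamma,a}:=\theta_w(\Psi_{i,a})=\Psi_{\gamma,a}Q_{\gamma,a}\chi_\gamma,\qquad
\chi_\gamma=\prod_{\alpha\in\Delta_+}(1-[-\alpha])^{\min(0,\langle\alpha,w\omega_i^\vee\rangle)}.$$
Moreover, if $w\alpha_i\in\Delta_+$, then
\begin{multline}\label{QQ}
\QQ_{ws_i\omega_i,aq_i}\QQ_{w\omega_i,aq_i^{-1}}-[-w\alpha_i]\,\QQ_{ws_i\omega_i,aq_i^{-1}}\QQ_{w\omega_i,aq_i}\\
=\prod_{j\ne i}\ \prod_{s=1}^{-C_{i,j}}\QQ_{w\omega_j,\,aq_i^{C_{i,j}+2s-1}}.
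\end{multline}
\end{lem}

\begin{proof}
By \eqref{lead} and \eqref{Theta}, the series $\theta_w(\Psi_{i,a})/\varpi(\theta_w(\Psi_{i,a}))$ can be taken as $\Psi_{\gamma,a}Q_{\gamma,a}$ in \eqref{defQ}. The ratio of two solutions is fixed by $\tau_{q_i^2}$. Since it has finitely many terms of each weight, it lies in $\E$. Its image under $\varpi$ is $1$, so it equals $1$. In particular, the solution depends only on $\gamma$ and $a$, as $\Theta_w(Y_{i,a})$ does.

We have $\deg S_j(\psi)=s_j(\deg\psi)$ and $\deg A_{j,b}=0$, so all terms of $\theta_w(\Psi_{i,a})$ have degree $w\omega_i^\vee$. Also,
$$\varpi(\theta_j(\psi))=[s_j(\wt\psi)]\,(1-[-\alpha_j])^{-\langle\alpha_j,\deg\psi\rangle}.$$
Induction using \eqref{inv} gives $\varpi(\theta_w(\Psi_{i,a}))=\prod_{\alpha\in\Delta_w}(1-[-\alpha])^{\langle\alpha,w\omega_i^\vee\rangle}$. This is the product in the statement. Hence $\QQ_{\gamma,a}$ depends only on $\gamma$ and $a$.

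For $w=e$, the definition of $S_i$ and \eqref{SY} show that the left hand side of \eqref{QQ} is the right hand side times $\Sigma_{i,aq_i^{-1}}-A^{-1}_{i,aq_i^{-1}}\Sigma_{i,aq_i^{-3}}=1$. To get \eqref{QQ} in general, apply $\theta_{j_1}\cdots\theta_{j_r}:\E^{s_i}\to\E^{ws_i}$. Finally, the image of \eqref{QQ} under $\varpi$ is the recursion \eqref{defchi}, which has at most one solution.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Formulas \eqref{sh} and \eqref{bo} hold for every simple Lie algebra $\g$ and all $w\in W$, $i\in I$, $a\in\C^\times$.
\end{thm}

The proof occupies Sections \ref{local}--\ref{borel}. The theorem has the following consequence, which comprises Conjectures 3.9, 3.10, 5.9 and 6.11 of \cite{FH4}.

\begin{cor}
(1) Let $V$ be a finite-dimensional $\Ug$-module and $w\in W$. The substitution
$$Y_{i,a}\mapsto[w\omega_i]\,\frac{[L(\Psi_{w\omega_i,aq_i^{-1}})]}{[L(\Psi_{w\omega_i,aq_i})]}$$
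turns $\chi_q(V)$ into $[V]$.

(2) The relations \eqref{QQ} hold in the shifted Grothendieck ring if $\QQ_{\gamma,a}$ is replaced by $[\Ls(\Psi_{\gamma,a})]$. They hold in $K_0(\OO)$ if it is replaced by $[L(\Psi_{\gamma,a})]\,\chi_\gamma/\chi(L(\Psi_{\gamma,a}))$.
\end{cor}

\begin{proof}
The character $\chi(L(\Psi_{\gamma,a}))$ does not depend on $a$. So, by \eqref{bo}, the expression substituted in (1) has $q$-character $\theta_w(Y_{i,a})$, and Lemma \ref{winv} applies. Both classes in (2) have $q$-character $\QQ_{\gamma,a}$. It remains to use the injectivity of $\chi_q$.
\end{proof}

The equations of the extended $QQ$-system with $w\alpha_i\in\Delta_-$ are the relations \eqref{QQ} for $ws_i$, multiplied by $-[-w\alpha_i]$.

\section{Raising and lowering operators at a point}\label{local}

In this section we split the Drinfeld currents according to the spectral parameter. We deduce a criterion for computing multiplicities in $\Ls(\psi)$.

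\subsection{Decomposition of the currents}
Let $V$ be a module over $\Um$. For a Laurent polynomial $f=\sum f_rt^r$, put $x_j^\pm[f]=\sum f_rx^\pm_{j,r}$. The restrictions of these operators to a fixed weight space form a finite-dimensional space $X$. By \eqref{R1}, $\ad h_{j,1}$ acts on $X$ as $f\mapsto tf$, up to a non-zero scalar. Hence $X\simeq\C[t^{\pm1}]/(p)$ for a non-zero polynomial $p$, and $X=\bigoplus_bX_b$, where $b$ runs over the roots of $p$. We call the elements of $X_b$ the raising (for $x^+$) or lowering (for $x^-$) \emph{operators at $(j,b)$}.

The same definition applies to $\Ub$-modules, with $\C[t]$ in place of $\C[t^{\pm1}]$. In that case $b=0$ may occur, and we set $A_{j,0}=[\alpha_j]$.

\begin{lem}\label{comm}
(1) A raising (resp. lowering) operator at $(j,b)$ maps $V_\psi$ to $V_{\psi A_{j,b}}$ (resp. $V_{\psi A_{j,b}^{-1}}$).

(2) Let $b\ne cq^{B_{j,l}}$ and $b\ne cq^{-B_{j,l}}$. A product of two raising operators, at $(j,b)$ and at $(l,c)$, is a sum of such products taken in the opposite order. The same is true for lowering operators.
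\end{lem}

\begin{proof}
By \eqref{R1}, the only eigenvalue of $\ad h_{l,s}$ on $X_b$ is $\pm\frac1s[sC_{l,j}]_{q_l}b^s$. Exponentiating gives (1).

For (2), fix a weight space. Consider the linear maps $\pi$ and $\pi'$ that send $f(t)g(u)$ to $x_j^\pm[f]x_l^\pm[g]$ and to $x_l^\pm[g]x_j^\pm[f]$, respectively. Both factor through a finite-dimensional algebra $\C[t,u]/(p(t),p(u))$. Relation \eqref{R2} says that
$$\pi\big((t-q^{\pm B_{j,l}}u)\,\xi\big)=\pi'\big((q^{\pm B_{j,l}}t-u)\,\xi\big)\qquad\text{for all }\xi.$$
Both linear forms are invertible in the local factor of this algebra at $(t,u)=(b,c)$. So $\pi$ and $\pi'$ have the same image on that factor.
\end{proof}

In particular, every $\ell$-weight of $\Ls(\psi)$ is $\psi$ times a product of $A_{j,b}^{-1}$'s with $b\neq0$.

\subsection{Twisting by a polynomial}
Let $V$ be a $\Um$-module and $\p$ a polynomial $\ell$-weight. Multiply the currents $x_j^+(z)=\sum_rx^+_{j,r}z^r$ and $\phi_j^\pm(z)$ by $\p_j(z)$, and leave the $x^-_{j,r}$ unchanged. This defines a module $V^\p$ over $U_q^{\mu+\deg\p}(\widehat\g)$; it is the pullback along a shift homomorphism \cite{FT,H}. The $\ell$-weights get multiplied by $\p$, and $\Ls(\psi\p)$ is a quotient of $\Ls(\psi)^\p$.

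The twist replaces $x_j^+[f]$ by $x_j^+[f(t)\p_j(t^{-1})]$. Thus, if $\Psi_{j,b}$ is not a factor of $\p$, then $V$ and $V^\p$ have the same raising operators at $(j,b)$. If $\p$ is divisible by a high enough power of $\Psi_{j,b}$, then on a given weight space $V^\p$ has no non-zero raising operator at $(j,b)$.

\begin{lem}\label{recog}
Let $v$ span a weight space of $V$, and let $\phi^\pm(z)$ act on $v$ by the expansions of $\psi$. Let $m\in\A$. Let $\p$ be a polynomial $\ell$-weight having no factor $\Psi_{j,b}$ such that $A_{j,b}^{\pm1}$ occurs in $m$. Assume that

(i) the $x^+_{j,r}$ kill $v$ in $V^\p$;

(ii) $V_{\psi m}\subset U^-v$;

(iii) $v\in U^+u$ in $V$, for every non-zero $u\in V_{\psi m}$.

\noindent Then $\dim V_{\psi m}=\dim\Ls(\psi\p)_{\psi\p m}$.
\end{lem}

\begin{proof}
By (i), $U^-v$ is a highest $\ell$-weight submodule of $V^\p$, with simple quotient $\Ls(\psi\p)$. By (ii), its subspace of $\ell$-weight $\psi\p m$ is the whole of $V_{\psi m}$.

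Let $u\in V_{\psi m}$ be non-zero. By (iii), some product of raising operators of $V$, at points $(j_1,b_1),\dots,(j_r,b_r)$, takes $u$ to $v$. Then $A_{j_1,b_1}\cdots A_{j_r,b_r}=m^{-1}$, so no $\Psi_{j_s,b_s}$ is a factor of $\p$. These operators are therefore raising operators of $V^\p$ as well. Hence $u$ generates $U^-v$, and its image in the simple quotient is non-zero.
\end{proof}

\section{Shifted quantum affine algebras}\label{shifted}

We now prove \eqref{sh}. Using $\tau_a$, we may assume that $a=1$. Put $\gamma=w\omega_i$ and $\Psi=\Psi_{\gamma,1}$, and write $\theta_w(\Psi_{i,1})=\Psi F$. By Lemma \ref{Qvar}, we have to show that $\chi_q(\Ls(\Psi))=\Psi F$.

\subsection{Kirillov--Reshetikhin modules}
Let $V_k$ be the pullback, along the automorphism (F3), of the Kirillov--Reshetikhin module with highest $\ell$-weight
$$Y_{i,q_i}Y_{i,q_i^3}\cdots Y_{i,q_i^{2k-1}}=[k\omega_i]\,\Psi_{i,1}\Psi^{-1}_{i,q_i^{2k}}.$$
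Put $c_k=q_i^{-2k}$.

\begin{lem}\label{bottom}
We have
$$\chi_q(V_k)=[-k\omega_i]\,\Psi_{i,1}\Psi^{-1}_{i,c_k}\,\tau_{c_k}(G_k),$$
where $G_k$ is a polynomial in the $A_{j,b}$ with constant term $1$. Its coefficients are bounded by those of a power series $G$ which is independent of $k$ and has finitely many terms of each height.
\end{lem}

\begin{proof}
The Kirillov--Reshetikhin module is a quotient of the twist of $\Ls(\Psi^{-1}_{i,q_i^{2k}})$ by $[k\omega_i]\Psi_{i,1}$. So we may take for $G$ the series $\Psi_{i,1}\,\chi_q(\Ls(\Psi_{i,1}^{-1}))$, with each $A_{j,b}^{-1}$ replaced by $A_{j,b^{-1}}$.
\end{proof}

\subsection{The $q$-character around an extremal vector}
Define the \emph{depth} of an element $\beta$ of the root lattice to be $\hgt(w^{-1}\beta)$. The depth of $g\in\A$ is that of its weight. The non-zero elements of $-\Gamma_w$ have positive depth, and there are finitely many of each depth.

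\begin{lem}\label{factor}
We have
$$\chi_q(V_k)=\psi_k\,F\,\tau_{c_k}(H_k),\qquad\psi_k=[-k\gamma]\,\Psi\,\tau_{c_k}(\Psi)^{-1}.$$
Here $F$ and $H_k$ are series in $\A$, each equal to $1$ plus terms of positive depth. For every $n$, there is a finite set $Z_n\subset\C^\times$, independent of $k$, such that their terms of depth at most $n$ involve only the $A_{j,b}^{\pm1}$ with $b\in Z_n$.
\end{lem}

\begin{proof}
Apply $\theta_w$ to the formula in Lemma \ref{bottom}. By Lemma \ref{winv}, we obtain the stated identity with $H_k=F^{-1}\theta_w(G_k)$.

By \eqref{lead}, the series $F^{\pm1}$ are $1$ plus terms of positive depth, and for $g\in\A$ the terms of $\theta_w(g)$ have depth at least $\hgt(\wt g)$. All these series have finitely many terms of each depth. So the terms of $H_k$ of depth at most $n$ come from the finitely many monomials of $G$ of height at most $n$.
\end{proof}

\begin{example}
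Let $\g=\mathfrak{sl}_3$, $i=1$ and $w=s_1$. Then $F=\Sigma_{1,q^{-2}}$ and
$$\chi_q(V_k)=\psi_k\sum_{r+s\le k}\big(A_{1,q^{-2}}\cdots A_{1,q^{-2r}}\big)^{-1}\big(A_{2,c_kq^{-1}}\cdots A_{2,c_kq^{2s-3}}\big).$$
The terms with $s=0$ are the first $k+1$ terms of $\psi_kF$.
\end{example}

By Lemma \ref{factor}, the weight space of $V_k$ of weight $-k\gamma$ is a line, of $\ell$-weight $\psi_k$. Let $v_k$ span it.

\begin{lem}\label{words}
For every $N$, there is an integer $M\geq1$, independent of $k$, with the following property. If $\beta$ has depth at most $N$, then the weight space $(V_k)_{-k\gamma+\beta}$ lies in the span of the vectors
$$y\,x^+_{j_1,r_1}\cdots x^+_{j_s,r_s}\,v_k,\qquad y\in U^-,\quad s\le M.$$
\end{lem}

\begin{proof}
Let $u_k$ be a lowest weight vector of $V_k$, so that $V_k=U^+u_k$. Let $V_k^{\le N}$ be the sum of the weight spaces of height at most $N$ above $u_k$. By Lemma \ref{bottom}, its dimension is bounded by a number $D$ independent of $k$.

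For a weight space of height less than $N$, the space $X\simeq\C[t^{\pm1}]/(p)$ of restrictions of the $x_j^+[f]$ has dimension at most $D^2$. It is therefore spanned by the $x^+_{j,r}$ with $0\le r<D^2$. Let $\mathcal U\subset\Ug$ be the span of the products of at most $N$ such generators. It is finite-dimensional and independent of $k$, and $V_k^{\le N}\subset\mathcal Uu_k$.

By (F2), $T_w(u_k)$ is a multiple of $v_k$, and the weight spaces in the statement lie in $T_w(V_k^{\le N})\subset T_w(\mathcal U)v_k$. Write each element of a basis of $T_w(\mathcal U)$ as an element of $U^-U^+U^0$. Only finitely many words in the $x^+_{j,r}$ occur, and we let $M$ bound their lengths. Since $U^0$ acts on $v_k$ by scalars, the lemma follows.
\end{proof}

\subsection{Proof of formula \eqref{sh}}
Fix $m\in\A$. It suffices to show that $\dim\Ls(\Psi)_{\Psi m}$ is the coefficient of $m$ in $F$.

Choose $N\geq0$ at least equal to the depth of $m$, and take $M$ from Lemma \ref{words}. Choose $n\ge N$ such that every product of at most $M$ of the $A_{j,b}$ has depth at most $n$. Let $Z$ be a finite set containing $Z_n$ and the spectral parameters that occur in $m$ and in $\Psi$. Since $q$ is not a root of unity, we can then choose $k$ such that
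$$c_kZ\cap q^rZ=\emptyset\qquad\text{for }|r|\le6.$$
Call the points of $Z$ \emph{near} and the points of $c_kZ$ \emph{far}. Lemma \ref{comm},(2) applies to any pair made of a near point and a far point. Write $V=V_k$, $v=v_k$ and $\psi=\psi_k$.

\medskip
\emph{Step 1: the $q$-character.} Let $\psi g$ be an $\ell$-weight of $V$, with $g$ of depth at most $n$. By Lemma \ref{factor}, $g=g'g''$, where $g'$ is a monomial of $F$ with near parameters and $g''$ is a monomial of $\tau_{c_k}(H_k)$ with far parameters. This factorization is unique, which has two consequences.

\smallskip
(a) The dimension of $V_{\psi m}$ is the coefficient of $m$ in $F$. Indeed, $m$ has only near parameters, and $H_k$ has constant term $1$.

\smallskip
(b) If $g$ is a product of at most $M$ of the $A_{j,b}$ and $V_{\psi g}\ne0$, then all its parameters are far. Indeed, $g'$ is then a product of $A_{j,b}$'s, while its weight lies in $-\Gamma_w\subset-Q^+$. So $g'=1$.

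\medskip
\emph{Step 2: $V_{\psi m}\subset U^-v$.} By Lemma \ref{words}, $V_{\psi m}$ is spanned by non-zero vectors $y^-y^+v$ of $\ell$-weight $\psi m$, where $y^+$ is a product of at most $M$ raising operators and $y^-$ is a product of lowering operators, each located at a point. Let $\psi g$ be the $\ell$-weight of $y^+v$. By (b), all parameters of $g$ are far.

The product of the $A_{j,b}$ over the factors of $y^-$ is $gm^{-1}$. So each factor is at a near point or at a far point, and the far factors contribute exactly $g$. By Lemma \ref{comm},(2), we can write $y^-$ as a sum of products $y_{\rm near}\,y_{\rm far}$ in which the far factors act first. The vector $y_{\rm far}\,y^+v$ has $\ell$-weight $\psi$, so it is a multiple of $v$. Hence $y^-y^+v\in U^-v$.

\medskip
\emph{Step 3: duality.} By (F4), Step 2 also holds for $V^*\simeq V$. This means that every linear form on $V_{\psi m}$ can be written as $u\mapsto v^*(xu)$ with $x\in U^+$, where $v^*$ is the coordinate of $v$ in the weight decomposition. Taking a homogeneous component of $x$, we find that $v\in U^+u$ for every non-zero $u\in V_{\psi m}$.

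\medskip
\emph{Step 4: the twist.} By (b), a raising operator can act non-trivially on $v$ only if it is at a far point. Set
$$\p=[k\gamma]\prod_{j\in I,\ b\in c_kZ}\Psi_{j,b}^{\,r}.$$
For large $r$, the $x^+_{j,s}$ kill $v$ in $V^\p$. Moreover, $\psi\p=\Psi\p'$, where $\p'$ is polynomial and has only far parameters.

Steps 2 and 3 allow us to apply Lemma \ref{recog} to $V$ and $\p$. The lemma also applies to the simple module $\Ls(\Psi)$, its highest weight vector and $\p'$. We obtain
$$\dim V_{\psi m}=\dim\Ls(\Psi\p')_{\Psi\p'm}=\dim\Ls(\Psi)_{\Psi m}.$$
Together with (a), this proves \eqref{sh}.\qed

\section{The Borel subalgebra}\label{borel}

The following statement holds for an arbitrary $\ell$-weight $\psi$. It is due to Negu\c t and Hernandez--Negu\c t \cite{N1,HN}, who also determine the constant. We prove it using Section \ref{local}.

\begin{prop}\label{const}
There is $c\in\E$ such that $\chi_q(L(\psi))=c\,\chi_q(\Ls(\psi))$.
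\end{prop}

This completes the proof of Theorem \ref{main}. Indeed, by \eqref{sh} it gives $\chi_q(L(\Psi_{\gamma,a}))=c\chi_\gamma\Psi_{\gamma,a}Q_{\gamma,a}$. Applying $\varpi$, we get $c\chi_\gamma=\chi(L(\Psi_{\gamma,a}))$, and \eqref{bo} follows.

\subsection{Recollections}
We need four known facts. Let $U^+_{\ge0}$ be the subalgebra generated by the $x^+_{j,r}$ with $r\ge0$.

\smallskip
(B1) We have $\Ub=(U^-\cap\Ub)\,(U^0\cap\Ub)\,U^+_{\ge0}$, and the middle factor is generated by the $\phi^+_{j,r}$ and the $k_j^{-1}$ \cite[Section 2.3]{HJ}. Consequently, let $T$ be a $\Ub$-module with a weight space $\C v$ of $\ell$-weight $\psi$, all other weights being lower. Then $L(\psi)$ is the quotient of $\Ub v$ by its intersection with the submodule $J=\{u\in T\mid v^*(U^+_{\ge0}u)=0\}$.

\smallskip
(B2) If $\p$ is polynomial, then every $\ell$-weight of $L(\p)$ has the form $[\lambda]\p$. This is \cite[Theorem 4.1]{FH1} for $\p=\Psi_{j,b}$, and follows in general by taking tensor products.

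\smallskip
(B3) If $\mu$ is antidominant, then $\Ub$ embeds in $\Um$, with $x^+_{j,r}$, $x^-_{j,r+1}$ and $\phi^+_{j,r}$ $(r\ge0)$ going to the generators of the same name \cite{H}, \cite[Proposition 2.1]{HZ2}.

\smallskip
(B4) For the Drinfeld--Jimbo coproduct, $\Delta(\phi_j^+(z))$ equals $\phi_j^+(z)\otimes\phi_j^+(z)$ plus terms whose second factor has weight in $Q^+\setminus\{0\}$ \cite{D}.

\smallskip
Start from $\Delta(x^-_{j,0})=x^-_{j,0}\otimes k_j^{-1}+1\otimes x^-_{j,0}$ and take repeated commutators with $\Delta(h_{j,1})$. By (B4), we find that for $r\geq0$,
\begin{equation}\label{cop}
\Delta(x^-_{j,r})=1\otimes x^-_{j,r}+\text{terms whose second factor has weight of height}\ge0.
\end{equation}

\subsection{Proof of Proposition \ref{const}}
Write $\psi=\p\n$, where $\p$ and $\n^{-1}$ are polynomial. Put $K=L(\p)$ and $V=\Ls(\n)$. By (B3), $T=K\otimes V$ is a $\Ub$-module, and it satisfies the hypothesis of (B1).

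Below, ``$r$ large'' means large for a given weight space. For $r$ large, $x^\pm_{j,r}$ has no component at $b=0$. These large modes span the same space as the operators at the points $(j,b)$ with $b\ne0$.

\medskip
\emph{Step 1: on each weight space of $K$, $\phi_j^+(z)$ is a polynomial divisible by $\p_j(z)$.} By (B2) and Lemma \ref{comm},(1), the operator $x^+_{l,r}$ vanishes on $K$ for $r$ large. Hence
$$\phi_j^+(z)^{-1}\,x_l^+[f]\,\phi_j^+(z)=x_l^+\Big[f(t)\,\frac{q^{-B_{j,l}}-tz}{1-q^{-B_{j,l}}tz}\Big]$$
is polynomial in $z$ on each weight space. Let $v_K$ be the highest weight vector of $K$, and let $x\in U^+_{\ge0}$ and $u\in K$. Moving $\phi_j^+(z)$ to the left, we get $v_K^*(x\,\phi_j^+(z)u)\in\p_j(z)\C[z]$. By (B1), the forms $u\mapsto v_K^*(xu)$ span the dual of each weight space. The claim follows.

\medskip
\emph{Step 2: the action of the large modes on $T$.} Let $V(n)$ be the sum of the weight spaces of $V$ of height $n$ below the top. By (B4), $\phi^+_j(z)$ preserves the filtration of $T$ by the subspaces $K\otimes(V(0)\oplus\dots\oplus V(n))$. It acts on the $n$th quotient $K\otimes V(n)$ as $\phi_j^+(z)\otimes\phi_j^+(z)$.

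The $\ell$-weights of this quotient have the form $[\lambda]\psi$ times a product of exactly $n$ factors $A_{j,b}^{-1}$ with $b\ne0$. They are different for different $n$. Thus $T=\bigoplus_nT(n)$, where $T(n)$ is the sum of the corresponding $\ell$-weight spaces, and $T(n)$ projects isomorphically onto $K\otimes V(n)$. From now on, we identify $T$ with $K\otimes V$ by means of these isomorphisms.

Operators at $b=0$ preserve $T(n)$. Raising and lowering operators at $b\ne0$ map it to $T(n-1)$ and $T(n+1)$, respectively. We claim that
\begin{equation}\label{act}
\phi_j^+(z)=\phi_j^+(z)\otimes\phi_j^+(z),\qquad x^-_{j,r}=1\otimes x^-_{j,r},\qquad x^+_{j,r}=y_{j,r}\qquad(r\text{ large}),
\end{equation}
where $y_{j,r}$ is the coefficient of $z^r$ in $\phi_j^+(z)\otimes x_j^+(z)$. This coefficient is well defined by Step 1.

The first formula holds by construction, and the second follows from \eqref{cop}. For the third, note that $x^+_{j,r}$ and $y_{j,r}$ both kill $T(0)$ for $r$ large. By \eqref{R3} and the first two formulas, they have the same commutator with $x^-_{l,s}$ for $r$ and $s$ large. The large modes $x^-_{l,s}$ generate $T(n)$ from $T(n-1)$. So the third formula follows by induction on $n$.

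\medskip
\emph{Step 3: conclusion.} Call a weight-graded subspace \emph{stable} if it is preserved by the $\phi^+_{j,r}$ and by the large modes. Submodules of $T$ are stable. Let $R$ be the maximal proper submodule of $V^\p$, so that $V^\p/R=\Ls(\psi)$. By Step 1 and \eqref{act}, $K\otimes R$ is stable. It lies in $\bigoplus_{n>0}T(n)$.

By Lemma \ref{comm},(2), any product of raising operators is a sum of products in which the operators at non-zero points act first. These operators preserve $K\otimes R$, and the remaining ones preserve each $T(n)$. Hence $K\otimes R\subset J$. By (B1), $L(\psi)$ is then a quotient of two stable subspaces of $T/(K\otimes R)=K\otimes\Ls(\psi)$.

Choose an exhaustive flag $0=K_0\subset K_1\subset\cdots$ of weight-graded subspaces of $K$, preserved by the $\phi^+_{j,r}$, with one-dimensional quotients. The subspaces $K_s\otimes\Ls(\psi)$ are stable. By \eqref{act}, the successive quotients are modules $\Ls([\lambda]\psi)$, with their usual action of the $\phi^+_{j,r}$ and of the large modes.

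On such a module the large modes span all modes, so it has no non-zero proper stable subspace. Intersecting with the filtration, we see that every stable subspace of $K\otimes\Ls(\psi)$ has $q$-character in $\E\cdot\chi_q(\Ls(\psi))$. The same is therefore true of $L(\psi)$.\qed

\end{document}
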